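\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\su}{s_\mathrm{u}}
\newcommand{\sa}{s_\mathrm{a}}
\newcommand{\ra}{\rho_\mathrm{a}}
\newcommand{\eu}{e_\mathrm{u}}
\newcommand{\ea}{e_\mathrm{a}}
\newcommand{\er}{Erd\H{o}s--R\'{e}nyi}
\newcommand{\Alg}{\textsc{AttrPath}}
\newcommand{\MAP}{\hat\Pi_{\mathrm{MAP}}}
\allowdisplaybreaks

\title{On the Number of Attributes Needed for Optimal Graph Alignment in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In attributed graph alignment, the users of two correlated graphs are to be matched with the help of publicly labelled attributes. For sparse graphs with small constant correlation, the known efficient algorithms need either a constant number of attributes per user or polynomially many attributes in total. We give a polynomial-time algorithm whose probability of exact alignment is within $o(1)$ of that of the maximum a posteriori estimator once the number of attributes exceeds an explicit threshold. The threshold is $n^{o(1)}$ for every attribute density $q\ge 1/n$, and its exponent is given by the generating function of rooted trees. Below Otter's threshold, we show that this exponent is optimal for inner products of rooted subgraph counts. For seeded alignment at logarithmic average degree, $\exp(O(\log n/\log\log n))$ seeds suffice, in place of $n^{\epsilon}$.
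\end{abstract}

\section{Introduction}
Graph alignment is the task of recovering a hidden correspondence between the vertices of two correlated graphs, for instance an anonymized social network and a public one. The users of such networks often carry public attributes. The attributed \er{} pair $\mathcal G(n,p,\su;m,q,\sa)$ of~\cite{ZWWW} models this situation. It has $n$ users and $m$ attributes, with edge densities $p$ between users and $q$ between users and attributes, and the two kinds of edges are subsampled at rates $\su$ and $\sa$.

One can ask when exact alignment is possible at all, and when it is possible in polynomial time. The first question is governed by the mean common degree
\[
\Lambda\triangleq np\su^2+mq\sa^2,
\]
with a threshold near $\log n$~\cite{CK,ZWWW}. Without attributes, efficient algorithms are known when $\su^2$ exceeds Otter's constant $\alpha\approx0.338$~\cite{MWXY,CWY}, and when $np=n^{\Omega(1)}$~\cite{DL}. For sparse graphs with $\su^2<\alpha$, there is low-degree evidence that none exists~\cite{DDL,Li}.

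Wang, Zhang, Wang, and Wang~\cite{WZWW} showed that attributes remove this obstacle. They achieve exact alignment at every constant correlation in two regimes:
\begin{itemize}
\item $mq=\Omega(\log n)$ and $\Lambda\ge(1+\epsilon)\log n$;
\item $\Omega(\log n/\log\frac1q)\le mq=o(\log n)$ and $np\su^2-\log n\to\infty$.
\end{itemize}
They left open whether the rest of the information-theoretically feasible region can be reached efficiently. A later algorithm~\cite{WWW} handles vanishing correlation, but requires $m=n^{\Omega(1)}$ and $mq\cdot np\to\infty$. In the seeded problem, Mossel and Xu~\cite{MX} use $n^{3\epsilon}$ seeds at average degree below $n^\epsilon$. Recent work treats almost fully seeded graphs~\cite{FN} and Gaussian attributed models~\cite{HTY}.

In this paper we identify how many attributes suffice to close the gap. Let $\mathcal T(x)=x+x^2+2x^3+4x^4+\cdots$ count unlabelled rooted trees by their number of vertices. Its radius of convergence is $\alpha$, and $\mathcal T(\alpha)=1$~\cite{Otter}. For $\su^2<\alpha$, $np\ge\log n$, and $q\ge1/n$, the threshold is
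\begin{equation}\label{eq:informal}
\log m\approx\frac{\log(1/q)}{\log(np)}\,\log\frac1{\mathcal T(\su^2)} .
\end{equation}
Above it, our algorithm is asymptotically as good as the optimal estimator, including inside the critical window of $\Lambda$. Below it, no inner product of rooted subgraph counts separates true pairs from false ones, up to a large degree.

The reason for~\eqref{eq:informal} is as follows. A typical user is $\ell\approx\log(1/q)/\log(np)$ steps away from a given attribute. Along a bare path, each step multiplies the squared correlation by $\su^2$. Counting also the small trees that hang from the path raises this factor to $\mathcal T(\su^2)$. The $m$ attributes together give a signal-to-noise ratio of $m\mathcal T(\su^2)^\ell$.

Several of our tools come from earlier work. Signed tree counts, long bare paths that suppress overlaps, and the use of color coding~\cite{AYZ} for alignment are from~\cite{MWXY}. Trees that end in attributes are from~\cite{WWW}, and a different family of decorated trees is used for block models in~\cite{CDGL}. Our voting step is a randomized form of the minimization over deleted vertices in~\cite{MX}, and the last step builds on percolation matching~\cite{YG,MWXY}. The lower bound combines the removal of dense subgraphs from~\cite{DDL} with a dual certificate in the spirit of~\cite{SW}.

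\section{Model}
\emph{\textbf{Graph pair.}} A base graph on $n$ users and $m$ attributes contains each user--user pair with probability $p$ and each user--attribute pair with probability $q$, independently. Each of $G_1$ and $G_2$ independently keeps each user--user edge with probability $\su$ and each user--attribute edge with probability $\sa$. We observe $G_1$ and the graph $G_2'$ obtained by relabelling the users of $G_2$ with a uniform permutation $\Pi^*$. Throughout, $p,q=o(1)$, the constants $\su,\sa\in(0,1]$ are fixed, and the parameters are known.

\emph{\textbf{Exact alignment.}} The maximum a posteriori estimator $\MAP$ maximizes $\P(\hat\Pi=\Pi^*)$. Except when discussing posteriors, we condition on $\Pi^*$ and write it as the identity. Thus $(i,i)$ is a \emph{true pair}, and $(i,j)$ with $i\ne j$ is a \emph{false pair}.

\emph{\textbf{Signed counts.}} Let $A_e,B_e$ be the edge indicators of the two graphs. Their mean $p_e$ is $p_1\triangleq p\su$ for user--user pairs and $q_1\triangleq q\sa$ for user--attribute pairs. Put $\lambda\triangleq np_1$. Let $\bar A_e,\bar B_e$ be the indicators standardized to mean $0$ and variance $1$. Their correlation is $\rho\triangleq\su(1-p)/(1-p_1)\le\su$ or $\ra\triangleq\sa(1-q)/(1-q_1)$, respectively. Since $|\bar A_e|,|\bar B_e|\le p_e^{-1/2}$,
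\begin{equation}\label{eq:mom}
|\E\bar A_e^x\bar B_e^y|\le p_e^{-(x+y-2)/2}\qquad\text{for integers }x,y\ge0\text{ with }x+y\ge2.
\end{equation}
For an edge set $S$ with $\eu$ user--user and $\ea$ user--attribute edges, put $\bar A_S\triangleq\prod_{e\in S}\bar A_e$ and $\rho_S\triangleq\rho^{\eu}\ra^{\ea}$.

A \emph{pattern} $H$ is a graph on labelled attributes and unlabelled users, one of which is the root, such that the users are connected by user--user edges. It has $k(H)$ user--user edges and $\aut(H)$ automorphisms fixing the root and the attributes. Let $X_H(i)\triangleq\sum_S\bar A_S$, summed over the copies $S$ of $H$ rooted at $i$. Define $Y_H(j)$ from $\bar B$ in the same way.

\emph{\textbf{Threshold parameters.}} Define
\[
d\triangleq\max\{np,\log n\},\qquad
\ell\triangleq\frac{\log\min\{n,1/q\}}{\log d},\qquad
M\triangleq m\min\{1,nq\},\qquad
\vartheta\triangleq\mathcal T(\min\{\su^2,\alpha\}).
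\]
Up to a constant factor, $M$ is the expected number of attributes that are not isolated.

\emph{\textbf{Other notation.}} Logarithms are natural, $\chi\triangleq\log\log n$, and $(x)_k$ is the falling factorial. The letters $c,C$ denote positive constants that may change from line to line. Inequalities are asserted for large $n$, and w.h.p.\ means with probability $1-o(1)$.

\section{Main results}
\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:cond}
M\theta^{\ell}\to\infty\quad\text{for some constant }\theta\in(0,\vartheta).
\end{equation}
Then Algorithm \Alg{} runs in time $mn^{3+o(1)}$ w.h.p., and its output satisfies
\[
\P(\hat\Pi=\Pi^*)\ge\P(\MAP=\Pi^*)-o(1).
\]
In particular, it achieves exact alignment w.h.p.\ whenever any estimator does.
\end{theorem}

An \emph{inner-product score of degree $D$} is a function $f_{ij}=\sum_{H,H'}K_{HH'}X_H(i)Y_{H'}(j)$, where $H,H'$ range over the patterns with at most $D$ edges and $K$ is positive semidefinite. The scores of~\cite{MWXY,WWW} and of this paper have this form. A score is \emph{separating} if $\E f_{11}\ne0$ and $\Var f_{11}+\E f_{12}^2=o((\E f_{11})^2)$.

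\begin{theorem}\label{thm:lower}
Let $\su^2<\alpha$, $\sa<1$, $np\ge\log n$, $q\ge1/n$, and $\ell\to\infty$. Suppose that, for some constant $\theta\in(\vartheta,1)$,
\[
m\le\theta^{-\ell}\quad\text{and}\quad D\le\theta^{-\log n/\log(np)}.
\]
Then every inner-product score of degree $D$ satisfies
\[
|\E f_{11}|\le C(\E f_{12}^2)^{1/2}+o(1)\,(\E f_{11}^2)^{1/2}.
\]
Hence no such score is separating.
\end{theorem}

Conversely, for $np\ge\log n$, Lemma~\ref{lem:legs} gives a separating score of degree $O(\ell+1)$ under~\eqref{eq:cond}. So the constant in~\eqref{eq:informal} is sharp for this class of scores. The theorems are proved in Sections~\ref{sec:pf1} and~\ref{sec:pf2}.

\subsection{The similarity score}
Given $\theta$ as in~\eqref{eq:cond}, fix $\theta<\theta_1<\theta_2<\vartheta$. Fix an integer $b$ such that the first $b$ terms of $\mathcal T(\su^2)$ sum to more than $\theta_2$. Fix $\epsilon\in(0,1/8)$ with $(1-2\epsilon)^{2(b+3)}\theta_2>\theta_1$. Put
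\[
g\triangleq\lceil\ell\rceil,\qquad h\triangleq\lceil g/\sqrt{\log\lambda}\,\rceil,\qquad L\triangleq g+2h.
\]
A \emph{decorated path} $T$ has a \emph{spine} $v_0v_1\cdots v_L$, with root $v_0$ and \emph{tip} $v_L$. Each of $v_{h+1},\dots,v_{h+g}$ is the root of a further tree with at most $b$ vertices, called its \emph{decoration}. Isomorphisms must preserve the root and the tip.

A \emph{leg} is a decorated path whose tip is joined to one attribute. A \emph{comb} is a path $z_0z_1\cdots z_J$, rooted at $z_0$, in which each of $z_1,\dots,z_J$ is the root of a leg. Here $J$ is the least integer with $(\theta_1/\theta)^{gJ}\ge\chi^{40}$. The tips of a comb have distinct depths, so different sequences of legs give non-isomorphic combs.

For a family $\mathcal H$ of patterns and sets of users $V_1,V_2$, define
\begin{equation}\label{eq:score}
\Phi_{ij}\triangleq\sum_{H\in\mathcal H}\frac{\rho^{k(H)}\aut(H)}{n^{k(H)}}\,X_H(i)\,Y_H(j),
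\end{equation}
where $X_H$ counts only copies with users in $V_1$, and $Y_H$ only copies with users in $V_2$.

\subsection{Voting}
An \emph{$(\epsilon',\beta)$-filter} is a procedure that receives sets of users $V_1,V_2$ and outputs a set $\mathcal C\subseteq V_1\times V_2$, with the following properties.
\begin{itemize}
\item It reads only the subgraphs of $G_1$ and $G_2'$ induced by the attributes together with $V_1$ and $V_2$, respectively.
\item Each $i\in V_1$ lies in at most $\beta n$ pairs of $\mathcal C$.
\item Uniformly over fixed sets with $|V_1\cap V_2|\ge(1-\epsilon')n$, w.h.p.\ $\mathcal C$ contains at least $n/2$ true pairs.
\end{itemize}
A pair $(i,j)$ passes the \emph{sum test} against $\mathcal C$ if
\[
Z_{ij}\triangleq\sum_{(u,v)\in\mathcal C}(A_{iu}-p_1)(B_{jv}-p_1)\ge\su\lambda/4.
\]
It passes the \emph{matching test} if $\{(u,v)\in\mathcal C:A_{iu}B_{jv}=1\}$ contains a matching of size at least $\su\lambda/4$.

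\emph{Voting} on $(V_1,V_2)$, with a given filter and test, consists of $N\triangleq\lceil\log^2n\rceil$ trials. In each trial, we draw $R_1\subseteq V_1$ and $R_2\subseteq V_2$ by including each element independently with probability $\gamma\triangleq\epsilon/8$. We run the filter on $(V_1\setminus R_1,V_2\setminus R_2)$, and veto each pair of $R_1\times R_2$ that fails the test against its output. At the end, we keep the pairs of $V_1\times V_2$ with fewer than $\gamma^4N/4$ vetoes.

\subsection{Algorithm \Alg{}}
\begin{itemize}
\item \textbf{Input:} The pair $(G_1,G_2')$, the model parameters, and $\theta$.
\item \textbf{Step 0: Choose a regime.} If $\Lambda<0.9\log n$, output any permutation. Otherwise, if $mq\sa^2\ge\frac13\log n$, take as \emph{anchors} the pairs with at least $\frac12mq\sa^2$ common attributes and go to Step~3. Otherwise there are three cases.
\begin{itemize}
\item[(A)] If $M\theta_1^\ell\ge\chi^{40}$, let $\mathcal H$ be the family of legs.
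\item[(B)] If $M\theta_1^\ell<\chi^{40}$ and $nq\ge\log n$, let $\mathcal H$ be the family of combs.
\item[(C)] Otherwise put $m'\triangleq\lfloor\sa^2M/4\rfloor$. Enumerate the sets of $m'$ disjoint pairs $(u,v)$ in which both users have an attribute. For each set, treat these pairs as the only attributes of the other $n-m'$ users, and compute anchors for this derived instance by Steps 0--2.
\end{itemize}
\item \textbf{Step 1: Build lists from the score.} Filter $\mathsf F_1$ approximates~\eqref{eq:score} as in Lemma~\ref{lem:color}. For each $i\in V_1$, it keeps the $\lfloor\chi^{-20}n\rfloor$ pairs $(i,j)$ of highest score.
\item \textbf{Step 2: Shorten the lists by voting.} Filter $\mathsf F_2$ votes with $\mathsf F_1$ and the sum test, and then deletes all pairs of any $i$ that lies in more than $n/\log^{100}n$ kept pairs. The anchors are obtained by voting on the full user sets with $\mathsf F_2$. This last vote uses the sum test if $\lambda\ge\log^{10}n$, and the matching test otherwise.
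\item \textbf{Step 3: Complete the alignment.} Discard any anchor set that is not a matching. A \emph{witness} for $(i,j)$ is a common attribute, or an anchor $(u,v)$ with $A_{iu}B_{jv}=1$. While some pair of unmatched users has at least $t\triangleq\Lambda/300$ witnesses, add one such pair to the anchors. Then match the remaining users so as to maximize the likelihood of their adjacencies to the anchors and the attributes. This is a linear assignment problem~\cite{Kuhn}.
\item \textbf{Output:} A permutation of highest posterior probability among those produced.
\end{itemize}

\begin{remark}[Complexity of Algorithm \Alg{}]
We use real arithmetic. Filter $\mathsf F_1$ takes time $mn^{3+o(1)}$ by Lemma~\ref{lem:color} and is called $O(\log^4n)$ times. The tests of one trial take time $n^{3+o(1)}$ w.h.p., and Step~3 takes time $O(n^3+n^2m)$. Section~\ref{sec:pf1} shows that case (C) produces $n^{o(1)}$ derived instances w.h.p.
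\end{remark}

\section{Discussion}
\subsection{Comparison to the information-theoretic limits}
Let $\psi\triangleq(\sqrt{q_{11}q_{00}}-\sqrt{q_{10}q_{01}})^2=q\sa^2(1-O(\sqrt q))$, where $(q_{xy})$ is the law of $(A_e,B_e)$ for a user--attribute pair. By~\cite[Theorems 1 and 2]{ZWWW}, $\MAP$ succeeds w.h.p.\ if $np\su^2+m\psi-\log n\to\infty$. By~\cite[Theorem 3]{ZWWW}, no estimator succeeds w.h.p.\ if $\Lambda-\log n\to-\infty$.

\begin{corollary}
Under~\eqref{eq:cond}, exact alignment is achievable w.h.p.\ in polynomial time if $np\su^2+m\psi-\log n\to\infty$. For $q=O(\log^{-2}n)$, this condition is $\Lambda-\log n\to\infty$.
\end{corollary}

When $\su^2>\alpha$, condition~\eqref{eq:cond} can be dropped, at the price of a larger polynomial running time. For $\lambda\to\infty$, the algorithm of~\cite[Theorems 1 and 2]{MWXY} outputs $(1-o(1))n$ true pairs and no false pair w.h.p., and these can replace the anchors of Steps 1 and 2.

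\subsection{Comparison to existing efficient algorithms}
We have $M\theta^\ell=mq(d\theta)^\ell\ge mq\min\{n,1/q\}^{1/2}$, so~\eqref{eq:cond} holds whenever $mq=\Omega(1)$. For $m$ polynomial in $n$, both regimes of~\cite{WZWW} require $mq=\Omega(1)$. Theorem~\ref{thm:main} therefore contains them, and it removes the factor $1+\epsilon$ from the first. The table gives sufficient numbers of attributes for $np=\Theta(\log n)$ and constants $a>0$, $0<a'\le1$.
\begin{center}
\begin{tabular}{lccc}
\hline
 & \cite{WZWW} & \cite{WWW} & Theorem~\ref{thm:main}\\
\hline
$q=(\log n)^{-a}$ & $\Omega((\log n)^{a+1}/\log\log n)$ & $n^{\Omega(1)}$ & $\omega(1)$\\
$q=n^{-a'}$ & $\Omega(n^{a'})$ & $n^{a'-o(1)}$ & $\exp(O(\log n/\log\log n))$\\
\hline
\end{tabular}
\end{center}
Unlike~\cite{WWW}, we do not treat vanishing correlation. Also, Theorem~\ref{thm:lower} concerns a class of scores. It does not prove hardness for all efficient algorithms, nor for polynomials that use disconnected subgraphs.

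\subsection{Specialization to seeded alignment}
If edges between seeds are ignored, a seeded \er{} pair with $m$ seeds and $n$ other vertices is the case $q=p$, $\sa=\su=s$.

\begin{corollary}
Let $np=n^{o(1)}$ and $nps^2-\log n\to\infty$. For every constant $\delta>0$, exact alignment is achievable w.h.p.\ in polynomial time from
$m\ge n^{(\log(1/\vartheta)+\delta)/\log(np)}$ seeds.
\end{corollary}

For example, $s=1/2$ gives $\log(1/\vartheta)\approx0.97$, while undecorated paths would give $\log4\approx1.39$. For $s^2<\alpha$, Theorem~\ref{thm:lower} shows that the constant cannot be lowered by inner-product scores of the stated degree.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf1}
The first lemma disposes of small $\Lambda$. The second reduces the theorem to finding most of the true pairs.

\begin{lemma}\label{lem:small}
If $\Lambda<0.9\log n$, then $\P(\MAP=\Pi^*)=o(1)$.
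\end{lemma}

\begin{lemma}\label{lem:complete}
Let $\Lambda\ge0.9\log n$. W.h.p., the following holds simultaneously for all anchor sets consisting of $(1-o(1))n$ true pairs. The loop in Step~3 adds only true pairs, and the users that it leaves unmatched span no edge in either graph.
\end{lemma}

Suppose that, w.h.p., some anchor set passed to Step~3 consists of $(1-o(1))n$ true pairs. If the unmatched users span no edge, the likelihood of an extension of the anchors factorizes over the newly matched pairs. The assignment step then finds an extension of highest posterior probability. So, outside an event of probability $o(1)$, the event $\MAP=\Pi^*$ implies that $\hat\Pi$ has the same posterior probability as $\MAP$. The success probability of an estimator is the expectation of its posterior probability, so $\P(\hat\Pi=\Pi^*)\ge\P(\MAP=\Pi^*)-o(1)$. It remains to find the anchors.

\emph{Many attributes per user.} Suppose that $x\triangleq\frac12mq\sa^2\ge\frac16\log n$. A false pair has $\mathrm{Binom}(m,q^2\sa^2)$ common attributes, and so reaches $x$ with probability at most $(2eq)^x\le n^{-3}$. A true pair reaches $x$ w.h.p. The claim follows from a union bound and Markov's inequality.

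\emph{Cases (A) and (B).} Now $np\su^2\ge\frac12\log n$, so $\lambda\ge cd$. Outside case (A), condition~\eqref{eq:cond} gives $(\theta_1/\theta)^\ell<\chi^{40}$, and hence
\begin{equation}\label{eq:smallcase}
\ell=O(\log\chi),\qquad M=\chi^{O(1)},\qquad gJ=O(\log\chi).
\end{equation}
In the next three lemmas, $\lambda\ge cd$, $|V_1\cap V_2|\ge(1-\epsilon)n$, $i\in V_1\cap V_2$, and $j\in V_2\setminus\{i\}$. We write $\mu_*\triangleq\E\Phi_{ii}>0$ and $\Delta\triangleq(\Var\,\Phi_{ii}+\E\Phi_{ij}^2)/\mu_*^2$.

\begin{lemma}\label{lem:legs}
For the family of legs, $\Delta\le C/(M\theta_1^\ell)+C\lambda^{-1/4}$.
\end{lemma}

\begin{lemma}\label{lem:combs}
In case (B), the family of combs has $\Delta=O(\chi^{-40})$.
\end{lemma}

\begin{lemma}\label{lem:color}
In cases (A) and (B), one can compute in time $mn^{3+o(1)}$ estimates with $\E|\hat\Phi_{uv}-\Phi_{uv}|\le n^{-1/2+o(1)}\mu_*$ for all $(u,v)\in V_1\times V_2$.
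\end{lemma}

By these lemmas, $\P(\hat\Phi_{ii}\le\mu_*/2)$ and $\P(\hat\Phi_{ij}\ge\mu_*/2)$ are $O(\chi^{-40})$. By Markov's inequality, $\mathsf F_1$ keeps $(i,i)$ with probability $1-O(\chi^{-20})$. Hence $\mathsf F_1$ is an $(\epsilon,\chi^{-20})$-filter.

\begin{lemma}\label{lem:vote}
Let $\lambda\ge c\log n$ and $\beta=o(1)$. Vote with an $(\epsilon',\beta)$-filter on fixed sets with $|V_1\cap V_2|\ge(1-\epsilon'+\epsilon/2)n$. Uniformly over the pairs in $V_1\times V_2$, a true pair is kept w.h.p., and a false pair is kept with probability at most $2\beta_1+n^{-3}$. Here
\[
\beta_1=C\exp\big(-\tfrac16(\beta+1/\lambda)^{-1/5}\big)\ \text{ for the sum test},\qquad
\beta_1=(\beta\lambda^2)^{\su\lambda/4}\ \text{ for the matching test}.
\]
\end{lemma}

For $\beta=\chi^{-20}$, the sum test has $\beta_1\le Ce^{-c\chi^4}\le\log^{-200}n$. A given user therefore loses its pairs in $\mathsf F_2$ with probability $o(1)$, and $\mathsf F_2$ is an $(\epsilon/2,\log^{-100}n)$-filter. In the last vote, $\beta_1\le Ce^{-c\log^2n}$ if $\lambda\ge\log^{10}n$, and $\beta_1\le(\log n)^{-20\su\lambda}$ otherwise. In both cases $\beta_1\le n^{-3}$. So, w.h.p., the anchors contain no false pair and $(1-o(1))n$ true pairs.

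\emph{Case (C).} Here $d^\ell>n/\log n$, so~\eqref{eq:smallcase} gives $d=np\ge e^{\sqrt{\log n}}$. The expected number of user--attribute edges is $mnq\le M\log n$. Thus, w.h.p., at most $\log^2n$ users have an attribute, and no user has two. The enumeration then has at most $(\log n)^{4m'}=n^{o(1)}$ items.

Independently, each attribute has a neighbor common to both graphs with probability at least $\frac12\sa^2\min\{1,nq\}$. So, w.h.p., some enumerated set consists of true pairs. Choose one as a function of the user--attribute edges and $\Pi^*$ alone. Conditionally on this choice, the derived instance has law $\mathcal G(n-m',p,\su;m',p,\su)$. Its value of $M$ is $m'$. Its value of $\ell$ is at most $\ell+1$, because $1/p\le n/\log n<\min\{n,1/q\}$. It therefore satisfies~\eqref{eq:cond}, and it falls under one of the cases already treated. This completes the proof.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:pf2}
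Let $\E_0$ denote expectation when the two graphs are independent with the same marginals. Write $f_{ij}=\langle\phi_i(G_1),\phi_j(G_2)\rangle$ and $\Gamma(G)\triangleq\frac1n\sum_i\phi_i(G)\phi_i(G)^\top$. Expand $\Gamma(G_1)=\sum_S\hat\Gamma_S\bar A_S$. Since $\rho_S\ge0$,
\begin{equation}\label{eq:pos}
\E f_{12}^2+\tfrac1n\E f_{11}^2\ \ge\ \E\langle\Gamma(G_1),\Gamma(G_2)\rangle=\sum_S\rho_S\|\hat\Gamma_S\|_F^2\ \ge\ \|\hat\Gamma_\emptyset\|_F^2=\E_0f_{11}^2 .
\end{equation}

Put $\kappa\triangleq\log(np)$. For an edge set $F$ that touches $v(F)$ users other than user $1$, define
\[
w(F)\triangleq n^{v(F)}(\kappa p)^{\eu(F)}(\kappa mq)^{\ea(F)}.
\]
Call $F$ \emph{rare} if $w(F)<1$, and \emph{bad} if it has a rare subset. A pattern is \emph{good} if its copies rooted at $1$ are not bad.

\begin{lemma}\label{lem:bad}
There is a random variable $\Xi$ with $\E\Xi^2=o(1)$ such that, for all edge sets $S,S'$ of size at most $D$,
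\[
\E[\Xi\,\bar A_S\bar B_{S'}]=\rho_S\,\mathbf 1\{S=S'\text{ and }S\text{ is bad}\}.
\]
\end{lemma}

\begin{lemma}\label{lem:good}
The sum of $\rho_H^2$ over the good patterns $H$ with at most $D$ edges is $O(1)$.
\end{lemma}

Let $N_H$ be the number of copies of $H$ rooted at $1$. Orthonormality gives $\E_0f_{11}^2\ge\sum_HN_H^2K_{HH}^2$. By Lemma~\ref{lem:bad},
\[
\E f_{11}=\sum_H\rho_HN_HK_{HH}=\sum_{H\text{ good}}\rho_HN_HK_{HH}+\E[\Xi f_{11}].
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:good} bound the absolute value of the right side by $C(\E_0f_{11}^2)^{1/2}+o(1)(\E f_{11}^2)^{1/2}$. Combining this with~\eqref{eq:pos} proves the theorem.

\section{Proof of Lemmas}
\subsection{Proof of Lemma~\ref{lem:small}}
We follow the argument of~\cite{CK}. Let $I$ be the number of users isolated in $G_1\cap G_2$, attribute edges included. Then $\E I=ne^{-(1+o(1))\Lambda}\to\infty$ and $\E I(I-1)\le(\E I)^2/(1-p\su^2)$. Hence $I\to\infty$ in probability.

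Permuting these users preserves every common edge. Given the two graphs, the likelihood of an alignment is nondecreasing in its numbers of common edges of the two kinds. So the posterior probability of $\Pi^*$ is at most $1/I!$. It follows that $\P(\MAP=\Pi^*)\le\P(I<x)+1/x!$ for every fixed integer $x$.

\subsection{Proof of Lemma~\ref{lem:complete}}
Call a user \emph{low} if its degree in $G_1\cap G_2$, attributes included, is less than $3t=\Lambda/100$. Three events hold w.h.p.

(i) \emph{No false pair $(i,j)$ has $t$ vertices $v$ with $A_{iv}B_{jv}=1$.} This number is a sum of independent indicators with mean at most $(p+q)\Lambda=o(t)$. It reaches $t$ with probability at most $(o(1))^t\le n^{-3}$.

(ii) \emph{No two low users are within distance two in the base graph on the users.} By the Chernoff bound, a user is low with probability at most $e^{-0.9\Lambda}$, even if its edges to two given users are ignored. If $\Lambda\ge2\log n$, then w.h.p.\ no user is low. Otherwise $np=O(\log n)$, and the expected number of violating pairs is at most $n^2(p+np^2)e^{-1.8\Lambda}=o(1)$.

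(iii) \emph{For a small constant $\eta>0$, no nonempty set of at most $\eta n$ users induces minimum degree at least $t$ in the base graph.} Since $p/t\le C/n$, the failure probability is at most $\sum_{1\le u\le\eta n}(en/u)^u(Cu/n)^{tu/2}=o(1)$.

By (i), the loop adds only true pairs. Let $U$ be the set of users left unmatched that are not low. A user in $U$ has at least $3t$ neighbors in $G_1\cap G_2$. Fewer than $t$ of them are attributes or matched users, and by (ii) at most one is a low user. So it has at least $t$ neighbors in $U$. Since $|U|=o(n)$, (iii) forces $U=\emptyset$. All unmatched users are thus low, and by (ii) they span no edge.

\subsection{Proof of Lemma~\ref{lem:legs}}
We have $g\le1+\log n/\log\log n$ and $g/\sqrt{\log\lambda}\le h\le g$. So every constant $C\ge1$ satisfies
\begin{equation}\label{eq:Cg}
C^g=n^{o(1)}\quad\text{and}\quad C^g\le\lambda^{h/4}.
\end{equation}
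Let $n_0\triangleq|V_1\cap V_2|$. For decorated paths $T,T'$, write $k=k(T)$ and $k'=k(T')$. Note that $k+1\le(b+3)g$. Put
\[
\nu\triangleq\sum_T\rho^{2k},\qquad \mu\triangleq\sum_T\rho^{2k}\frac{(n_0-1)_k}{n^k}.
\]
The decorations are chosen freely, so $\nu\ge\rho^{4h}\theta_2^g$. As $h\le1+o(g)$, the choice of $\epsilon$ gives
\begin{equation}\label{eq:munu}
\mu\ge(1-2\epsilon)^{(b+3)g}\nu,\qquad \min\{1,\nu\}(1-2\epsilon)^{2(b+3)g}\ge c\,\theta_1^\ell .
\end{equation}
In particular $\nu\ge\mu\ge C^{-g}$.

\emph{Averaging over the attributes.} From now on we also allow $j=i$. Define
\[
W_{uv}\triangleq\sum_T\frac{\rho^k\aut(T)}{n^k}\sum_{S,S'}\bar A_S\bar B_{S'},
\]
where $S$ ranges over the copies of $T$ in $V_1$ with root $i$ and tip $u$, and $S'$ over those in $V_2$ with root $j$ and tip $v$. Then $\Phi_{ij}=\sum_a\sum_{u,v}W_{uv}\bar A_{ua}\bar B_{va}$, where $a$ ranges over the attributes. Given the user--user edges, the $m$ terms are i.i.d., as in Hutchinson's trace estimator~\cite{Hut}. Each has mean $\ra\tr W$ and, by~\eqref{eq:mom}, variance at most $2\|W\|_F^2+q_1^{-1}\sum_uW_{uu}^2$. For $i=j$ we have $\E\,\tr W=\mu$, so $\mu_*=m\ra\mu$. We will show that
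\begin{align}
\Sigma_1&\triangleq\E(\tr W)^2\le\mu^2\big(\mathbf 1\{i=j\}+C\lambda^{-1/4}\big),\label{eq:S1}\\
\Sigma_2&\triangleq\E\|W\|_F^2\le C\nu,\label{eq:S2}\\
\Sigma_3&\triangleq\E\sum_uW_{uu}^2\le C(\nu+\nu^2)\max\{1/n,q\}.\label{eq:S3}
\end{align}
These bounds give $\Delta\le C\lambda^{-1/4}+C(\nu+\nu^2)/(M\mu^2)$, and the lemma then follows from~\eqref{eq:munu}.

Each of the three quantities is a sum of terms
\[
\frac{\rho^{k+k'}\aut(T)\aut(T')}{n^{k+k'}}\,\E[\bar A_{S_1}\bar B_{S_2}\bar A_{S_3}\bar B_{S_4}].
\]
Here $S_1,S_2$ are copies of $T$ and $S_3,S_4$ are copies of $T'$, with $S_1,S_3$ rooted at $i$ and $S_2,S_4$ at $j$. Their tips satisfy $u_1=u_2$ and $u_3=u_4$ in $\Sigma_1$. They satisfy $u_1=u_3$ and $u_2=u_4$ in $\Sigma_2$. All four tips agree in $\Sigma_3$. A term vanishes unless each edge of the union $U$ lies in at least two copies, which we assume from now on.

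\emph{A crude bound.} Let $U$ have $w$ vertices other than $i,j$, and $w+r$ edges. Let $\zeta\triangleq\sum_{e\in U}(\mathrm{mult}(e)-2)$, where $\mathrm{mult}(e)$ is the number of copies containing $e$. Then $k+k'=w+r+\zeta/2$.

The graph $U$ consists of a spanning forest, with one tree for each distinct root, and $r\ge0$ further edges. So there are at most $C^gn^w(Cg)^{2r}$ choices of $U$. Given $U$, there are at most $C^g$ choices of the four copies and their tips, and these determine $T$ and $T'$. By~\eqref{eq:mom}, each term is at most $C^gn^{-k-k'}p_1^{-\zeta/2}$ in absolute value. Summing over $w=O(g)$ and $r$, we find for $r_0\le2$ that
\begin{equation}\label{eq:crude}
\text{the terms with }r\ge r_0\text{ and }\zeta\ge\zeta_0\text{ contribute at most }C^gn^{-r_0}\lambda^{-\zeta_0/2}.
\end{equation}

\emph{Regular terms.} Call a term \emph{regular} if it has the following properties.
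\begin{itemize}
\item Two copies have the same spine $P$, and the other two have the same spine $P'$.
\item These spines meet at most in an initial segment of $y<h$ edges and a final segment of $y'<h$ edges. An absent segment counts as having $0$ edges.
\item The rest of $U$ consists of trees, each meeting $P\cup P'$ in one vertex.
\end{itemize}
In a regular term, no decorated vertex of $P$ lies on $P'$. A decoration meets its own spine only at its root. So a decoration at such a vertex stays inside the tree of $U$ that hangs there, and only the two copies with spine $P$ can enter that tree. Each edge is covered twice, so these two copies have the same decorations and are equal. The same holds for $P'$.

\emph{Proof of~\eqref{eq:S1}.} By~\eqref{eq:Cg} and~\eqref{eq:crude}, the terms with $r\ge1$ or $\zeta\ge h$ contribute at most $C\mu^2\lambda^{-1/4}$. If $i\ne j$, then $U$ connects $i$ to $j$, so always $r\ge1$.

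Let $i=j$, $r=0$, and $\zeta<h$. Then $U$ is a tree, so spines with the same tip coincide. The two resulting spines share only an initial segment, of $y\le\zeta/2$ edges. The term is therefore regular, with $S_1=S_2$ and $S_3=S_4$ inside $V_1\cap V_2$. Its expectation is at most $\rho^{k+k'-2y}p_1^{-y}$. The number of pairs $(S_1,S_3)$ is at most
\[
\frac{(n_0-1)_k}{\aut(T)}\cdot\frac{(n_0-1)_{k'}}{\aut(T')}\cdot(2/n)^y.
\]
These terms sum to at most $\mu^2\sum_{y\ge0}(2/(\rho^2\lambda))^y\le\mu^2(1+C/\lambda)$.

\emph{Proof of~\eqref{eq:S2}.} The terms with $r\ge1$ or $\zeta\ge h$ contribute at most $\nu$. In the other terms, $U$ is a forest with one tree for each distinct root. As before, these terms are regular, now with $S_1=S_3$ and $S_2=S_4$, so $T=T'$. The expectation is at most $p_1^{-y}$, and there are at most $n^{2k-y}/\aut(T)^2$ pairs $(S_1,S_2)$. The total is at most $\nu\sum_{y\ge0}\lambda^{-y}\le2\nu$.

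\emph{Proof of~\eqref{eq:S3}.} If $r=0$, then $i=j$ and all four spines coincide, so $\zeta\ge2L$. Since $\lambda\ge cd$, these terms contribute at most
\[
C^g\lambda^{-L}\le C^g\lambda^{-2h}d^{-\ell}\le\nu\max\{1/n,q\}.
\]
The terms with $r\ge2$, and those with $r=1$ and $\zeta\ge h$, contribute at most $\nu/n$.

Now let $r=1$ and $\zeta<h$. If $i\ne j$, then $U$ is a tree. The spines from $i$ coincide, as do those from $j$, and the two spines share a final segment. If $i=j$, then $U$ has exactly one cycle, so it contains at most two paths from $i$ to the tip. Three equal spines would give $\zeta\ge L$. Hence two copies use each path, and the two paths contain the cycle and share only an initial and a final segment. In both cases the term is regular.

The shared segments and the common tip fix $y+y'+1$ non-root vertices of the second pair of copies. If $S_1$ equals $S_3$ or $S_4$, then $T=T'$, and counting as above gives at most $\nu n^{-1}\lambda^{-y-y'}$ for each pairing. If $S_1=S_2$, it gives at most $\nu^2n^{-1}(\rho^2\lambda)^{-y-y'}$. Summing over $y$ and $y'$ proves~\eqref{eq:S3}.

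\subsection{Proof of Lemma~\ref{lem:combs}}
Here $M=m$. By~\eqref{eq:smallcase}, each comb has at most $k_*=O(\log\chi)$ edges. The quantities $|\mathcal H|$ and $k_*^{O(k_*)}$ are therefore $(\log n)^{o(1)}$, and $\mu_*\ge C^{-k_*}=(\log n)^{-o(1)}$.

Let $\nu_*\triangleq\sum_H\rho^{2k(H)}=(m\rho^2\nu)^J$. Then $\mu_*\ge\ra^J(1-2\epsilon)^{(b+3)gJ}\nu_*$. By~\eqref{eq:munu} and~\eqref{eq:cond},
\begin{equation}\label{eq:snr}
\nu_*/\mu_*^2\le(c\,m\theta_1^\ell)^{-J}\le(\theta/\theta_1)^{gJ}\le\chi^{-40}.
\end{equation}

For a subgraph $F$ of a comb with $v$ users, put $\omega(F)\triangleq n^{v}p_1^{\eu(F)}q_1^{\ea(F)}$. This is multiplicative over the components formed by user--user edges. A component with $e$ user--user edges and $x$ attribute edges has $\omega=n\lambda^eq_1^x$. If it contains the root, or if $x\ge2$, then it contains the spines of $x$ legs, so $e\ge xL$. Moreover $\lambda^Lq_1\ge\lambda$, by~\eqref{eq:Cg} and $\lambda\ge cd$. It follows that every component has $\omega\ge nq_1\ge c\log n$. A component containing the root has $\omega\ge n\lambda$, unless it is the root alone, when $\omega=n$.

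Allow $j=i$, and expand $\E\Phi_{ij}^2$ over copies $S_1,\dots,S_4$ as before. In a nonzero term, each edge and each user of the union lies in at least two copies. Regarding the copies as sets of users and edges, define the subgraphs
\[
F_1\triangleq S_1\cap S_2\cap(S_3\cup S_4),\qquad F_2\triangleq S_3\cap S_4\cap(S_1\cup S_2).
\]
An element that lies in $x\ge2$ copies lies in exactly $x-2$ of $F_1,F_2$.

Group the terms by the two combs and by the way their users are identified. There are $(\log n)^{o(1)}$ groups. In a group whose union has $v$ users, there are at most $n^{v-|\{i,j\}|}$ terms. By~\eqref{eq:mom}, the group contributes at most
\[
(\log n)^{o(1)}\,n^{2-|\{i,j\}|}\big(\omega(F_1)\omega(F_2)\big)^{-1/2}.
\]
This is at most $(\log n)^{-1/2+o(1)}$, with two exceptions. Either $i\ne j$ and $F_1,F_2$ are empty, or $i=j$ and both consist of the root alone.

In the exceptional groups, each user other than a common root lies in exactly two copies, and so do all edges at that user. The root of a comb has only one neighbor, so by connectivity the four copies coincide in pairs. The pairing $S_1=S_2$, $S_3=S_4$ occurs only for $i=j$, and contributes at most $\mu_*^2$. Each of the other two pairings contributes at most $\nu_*$. Hence $\Delta\le C\nu_*/\mu_*^2+(\log n)^{-1/2+o(1)}$, and~\eqref{eq:snr} completes the proof.

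\subsection{Proof of Lemma~\ref{lem:color}}
Fix $H$ and let $k=k(H)=o(\log n)$. Color the users uniformly with $k+1$ colors. A given copy of $H$ receives distinct colors with probability $\pi_k\ge e^{-k-1}$. The users of $H$ form a tree, and the attribute factors act as vertex weights. So the standard dynamic program over subtrees and color sets~\cite{AYZ,MWXY} computes the sum of $\bar A_S$ over these copies, for all roots, in time $C^kn^2$.

Let $\hat X_H(u)$ be the average of this sum over $n$ independent colorings, divided by $\pi_k$. Each copy then has a random coefficient of mean $1$ and variance at most $e^{k+1}/n$. The variables $\bar A_S$ are orthonormal, and there are at most $n^k/\aut(H)$ copies. So, after scaling by $(\aut(H)/n^k)^{1/2}$, the count $X_H(u)$ has $L^2$ norm at most $1$, and its error has $L^2$ norm at most $n^{-1/2+o(1)}$. The same holds for $Y_H(v)$.

The Cauchy--Schwarz inequality now gives $\E|\hat\Phi_{uv}-\Phi_{uv}|\le|\mathcal H|n^{-1/2+o(1)}$. Finally, $|\mathcal H|\le mn^{o(1)}$ and $\mu_*\ge|\mathcal H|n^{-o(1)}$.

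\subsection{Proof of Lemma~\ref{lem:vote}}
\emph{True pairs.} Consider a trial with $i\in R_1\cap R_2$. W.h.p.\ $|R_1\cup R_2|\le\epsilon n/2$, and so w.h.p.\ the output $\mathcal C$ contains at least $n/2$ true pairs. The edges at $i$ are independent of $\mathcal C$. Given such a $\mathcal C$, the statistic $Z_{ii}$ has mean at least $(1-o(1))\su\lambda/2$ and variance at most $\lambda+2\beta\lambda^2=o(\lambda^2)$. Also, the true pairs $(u,u)\in\mathcal C$ with $A_{iu}B_{iu}=1$ form a matching, whose size is binomial with mean at least $\su\lambda/2$. So either test is passed w.h.p. The expected number of vetoes is $o(N)$, and Markov's inequality applies.

\emph{False pairs.} Call a trial \emph{clean} for $(i,j)$ if neither $i$ nor $j$ lies in $(V_1\setminus R_1)\cup(V_2\setminus R_2)$. This has probability at least $\gamma^4$, and it implies $(i,j)\in R_1\times R_2$. With probability at least $1-n^{-3}$, there are at least $\gamma^4N/2$ clean trials. A kept pair must then pass at least half of them. By Markov's inequality, it suffices to show that a clean trial is passed with probability at most $\beta_1$.

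In a clean trial, $\mathcal C$ and the variables $A_{iu},B_{jv}$ used by the test are mutually independent. Condition on $\mathcal C$. For the matching test we may assume $\beta\lambda^2\le1$, and a union bound over matchings gives $(|\mathcal C|p_1^2)^{\lceil\su\lambda/4\rceil}\le\beta_1$.

For the sum test, write $Z_{ij}=\sum_u(A_{iu}-p_1)z_u$ with $z_u\triangleq\sum_{v:(u,v)\in\mathcal C}(B_{jv}-p_1)$. Put $\sigma^2\triangleq\beta\lambda+1$. For $x\ge1$, Bernstein's inequality gives $\P(|z_u|>x\sigma)\le2e^{-x/3}$, and hence $\E[z_u^2;|z_u|>x\sigma]\le C\sigma^2e^{-x/6}$. The part of $Z_{ij}$ with $|z_u|>x\sigma$ thus has second moment at most $C\lambda\sigma^2e^{-x/6}$. Given the $z_u$, Bernstein's inequality shows that the other part exceeds $x^2\sigma\sqrt\lambda$ with probability at most $2e^{-x/3}$. Therefore
\[
\P(Z_{ij}>2x^2\sigma\sqrt\lambda)\le Ce^{-x/6}.
\]
For $x=(\beta+1/\lambda)^{-1/5}$ we have $2x^2\sigma\sqrt\lambda=o(\lambda)$, which gives the claim.

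\subsection{Proof of Lemma~\ref{lem:bad}}
For each pair $e$, let $P_e$ be the law of $(A_e,B_e)$ and define
\[
\xi_e\triangleq\frac{p_e(1-p_e)(-1)^{A_e+B_e}}{P_e(A_e,B_e)} .
\]
Then $\xi_e$ is orthogonal to $1,\bar A_e,\bar B_e$, and $\E\xi_e\bar A_e\bar B_e=1$. Since $\su,\sa<1$, we also have $\E\xi_e^2\le Cp_e$. The products $\xi_F\triangleq\prod_{e\in F}\xi_e$ are orthogonal and satisfy
\[
\E[\xi_F\bar A_S\bar B_{S'}]=\rho_{S\setminus F}\mathbf 1\{S=S'\supseteq F\}.
\]
Let $c_F\triangleq\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\mathbf 1\{F'\text{ bad}\}$ and $\Xi\triangleq\sum_{|F|\le D}c_F\rho_F\xi_F$. M\"obius inversion gives the identity in the lemma.

We have $|c_F|\le2^{|F|}$. Also $c_F=0$ unless $F$ is a nonempty union of minimal rare sets, since toggling an edge that lies in no minimal rare subset of $F$ cancels the terms in pairs.

The inequality $w(F\cup F')w(F\cap F')\le w(F)w(F')$ shows, by induction, that any such union is rare. Indeed, if $F'$ is minimal rare and $F'\not\subseteq F$, then $w(F\cap F')\ge1$. Divide edge sets into components, where two edges are adjacent if they share a user. As $w$ is multiplicative over components, minimal rare sets are connected. So every component of a set $F$ with $c_F\ne0$ is rare, and
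\[
\E\Xi^2\le e^{\Sigma}-1,\qquad \Sigma\triangleq\sum_{F\text{ connected, rare},\ |F|\le D}(Cp)^{\eu(F)}(Cq)^{\ea(F)}.
\]

Consider connected sets with given $v,\eu,\ea$, whose user--user part has $r$ edges outside a spanning tree. There are at most $n^vC^{\eu+\ea}(\eu+1)^{2r}m^{\ea}$ of them. They contribute at most $w\,(\eu+1)^{2r}(C/\kappa)^{\eu+\ea}$ to $\Sigma$, where $w<1$ is their common weight.

We claim that $w(\eu+1)^{2r}\le C^{\eu}$. This is clear for $r\le1$. Let $r\ge2$. Since $v\le\eu-r+1$, $\kappa\le np$, and $\kappa mq\le1$, we have $w\le n^{1-r}(np)^{2\eu}$. By the assumption on $D$, there is $\sigma=O(1/\log(np))$ in $(0,1)$ with $(2D)^2\le n^\sigma$. Then $w\le w^\sigma\le(2D)^{-2(r-1)}C^{\eu}$, while $(\eu+1)^{2r}\le4^{\eu}(2D)^{2(r-1)}$. This proves the claim.

Summing over the parameters, with $r\le\eu$ and $\eu+\ea\ge1$, gives $\Sigma=O(1/\kappa)=o(1)$.

\subsection{Proof of Lemma~\ref{lem:good}}
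The \emph{core} of a pattern is obtained by repeatedly deleting non-root users of degree one, where attribute edges count toward the degree. Let the core have $v$ non-root users, $v+r$ user--user edges, and $x$ attribute edges. A pattern is recovered from its core by attaching a rooted tree at each of the $v+1$ users. Since $\rho\le\su$, the sum of $\rho_H^2$ over the patterns with a given core is at most
\[
\su^{2v}(\vartheta/\su^2)^{v+1}\le C\vartheta^v .
\]

The core of a good pattern satisfies $(\kappa np)^{v+r}n^{-r}(\kappa mq)^x\ge1$. Put $\ell_0\triangleq\log n/\log(np)\ge\ell$. We have $\log m=O(\ell)$, $\log\kappa=o(\log(np))$, and $\ell\to\infty$. Taking logarithms therefore gives, uniformly,
\begin{equation}\label{eq:long}
v\ge(1-o(1))(x\ell+r\ell_0).
\end{equation}

To count cores, choose a spanning tree of the users. Place one mark for each attribute edge, and one at each end of each user--user edge outside the tree. There are $I\triangleq x+2r$ marks, and every non-root leaf carries one. List the marks in the order in which a depth-first walk first reaches them. Between consecutive marks, the walk moves toward the root for some steps and then away from it along new edges. Each kind of step occurs at most $v$ times in total, and these step counts determine the marked tree. So there are at most $\binom{v+I}{I}^2$ marked trees. The types of the marks, the attribute labels, and the pairing of the edge ends contribute a factor of at most $2^Im^x(2D)^r$.

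Choose $\delta>0$ with $\theta_*\triangleq(1+\delta)^2\vartheta<\theta$, and use $\binom{v+I}{I}\le(1+\delta)^{v+I}\delta^{-I}$. Summing over the $v$ allowed by~\eqref{eq:long}, we obtain
\[
\sum_{H\text{ good}}\rho_H^2\le C\sum_{x,r\ge0}\big(Cm\,\theta_*^{(1-o(1))\ell}\big)^x\big(CD\,\theta_*^{(1-o(1))\ell_0}\big)^r .
\]
Both ratios tend to zero, because $m\le\theta^{-\ell}$ and $D\le\theta^{-\ell_0}$. The sum is therefore $O(1)$.

\begin{thebibliography}{99}
\bibitem{ZWWW} N.~Zhang, Z.~Wang, W.~Wang, and L.~Wang, ``Attributed graph alignment,'' arXiv:2102.00665.
\bibitem{CK} D.~Cullina and N.~Kiyavash, ``Exact alignment recovery for correlated \er{} graphs,'' arXiv:1711.06783.
\bibitem{MWXY} C.~Mao, Y.~Wu, J.~Xu, and S.~H.~Yu, ``Random graph matching at Otter's threshold via counting chandeliers,'' arXiv:2209.12313.
\bibitem{CWY} J.~Cheng, Z.~Wang, and L.~Ying, ``Near-quadratic error-free graph matching above Otter's threshold via approximate local tree correlation testing,'' arXiv:2611.02281.
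\bibitem{DL} J.~Ding and Z.~Li, ``A polynomial-time iterative algorithm for random graph matching with non-vanishing correlation,'' arXiv:2306.00266.
\bibitem{DDL} J.~Ding, H.~Du, and Z.~Li, ``Low-degree hardness of detection for correlated \er{} graphs,'' arXiv:2311.15931.
\bibitem{Li} Z.~Li, ``Computational lower bounds for correlated random graphs via algorithmic contiguity,'' arXiv:2502.09832.
\bibitem{WZWW} Z.~Wang, N.~Zhang, W.~Wang, and L.~Wang, ``On the feasible region of efficient algorithms for attributed graph alignment,'' arXiv:2201.10106.
\bibitem{WWW} Z.~Wang, W.~Wang, and L.~Wang, ``Efficient algorithms for attributed graph alignment with vanishing edge correlation,'' in \emph{Proc.\ COLT}, 2024, arXiv:2308.09210.
\bibitem{MX} E.~Mossel and J.~Xu, ``Seeded graph matching via large neighborhood statistics,'' \emph{Random Struct.\ Algorithms}, vol.~57, pp.~570--611, 2020.
\bibitem{FN} N.~Fraiman and M.~Nisenzon, ``Exact recovery for seeded graph matching,'' arXiv:2602.06832.
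\bibitem{HTY} D.~Huang, C.~Tian, and P.~Yang, ``Attributed network alignment: Statistical limits and efficient algorithm,'' arXiv:2604.04365.
\bibitem{Otter} R.~Otter, ``The number of trees,'' \emph{Ann.\ of Math.}, vol.~49, pp.~583--599, 1948.
\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick, ``Color-coding,'' \emph{J.\ ACM}, vol.~42, pp.~844--856, 1995.
\bibitem{CDGL} G.~Chen, J.~Ding, S.~Gong, and Z.~Li, ``Detecting correlation efficiently in stochastic block models: Breaking Otter's threshold in the entire supercritical regime,'' arXiv:2503.06464.
\bibitem{YG} L.~Yartseva and M.~Grossglauser, ``On the performance of percolation graph matching,'' in \emph{Proc.\ ACM COSN}, 2013.
\bibitem{SW} Y.~Sohn and A.~S.~Wein, ``Sharp phase transitions in estimation with low-degree polynomials,'' in \emph{Proc.\ STOC}, 2025.
\bibitem{Kuhn} H.~W.~Kuhn, ``The Hungarian method for the assignment problem,'' \emph{Naval Res.\ Logist.\ Quart.}, vol.~2, pp.~83--97, 1955.
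\bibitem{Hut} M.~F.~Hutchinson, ``A stochastic estimator of the trace of the influence matrix for Laplacian smoothing splines,'' \emph{Commun.\ Statist.\ Simul.\ Comput.}, vol.~18, pp.~1059--1076, 1989.
\end{thebibliography}
\end{document}
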